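\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rre}{\mathop{\rm Re}}
\newcommand{\Iim}{\mathop{\rm Im}}

\begin{document}
\begin{frontmatter}

\title{Stable regions in soft wall stadium billiards: existence, size and threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gaussian soft walls destroy the ergodicity of the Bunimovich stadium, straight or tilted, for every sufficiently small wall width $\ep$. An island of stability forms along the family of period-two trajectories. Its measure lies between $c\,\ep/(|\ln\ep|\sqrt{\ln|\ln\ep|})$ and $C\ep$. When the straight walls meet the arc at a small corner, we find the critical softness above which the trajectory joining the corners is elliptic.
\end{abstract}

\end{frontmatter}

\section{Introduction}

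Kolmogorov-Arnold-Moser (KAM) theory explains why regular motion is hard to destroy. Much less is known about its creation in a system which has none. Can an arbitrarily small perturbation produce islands of stability in an ergodic system, and how large are they? Billiards are a natural place to ask, since every physical wall is a steep potential of finite width.

Kaplan, Friedman, Andersen and Davidson \cite{K01,K04} studied this question with cold atoms confined by a scanned Gaussian laser beam. In a tilted version of the Bunimovich stadium \cite{B79}, they found numerically and experimentally that softening the wall creates an island. It lies near the trajectory that joins the junctions of the large arc with the straight walls.

The rigorous theory was developed mainly for dispersing walls. Turaev and Rom-Kedar obtained islands near tangent trajectories \cite{TR98}, showed that their size is polynomial in the softness \cite{RT99}, and treated corners \cite{TR03}; see \cite{RT12} for a survey that includes higher dimensions. In these results the shape of the table is adjusted together with the softness, and the islands occur in wedges of the parameter plane. For the stadium, Bunimovich and Grigo \cite{BG} kept the wall hard and made its curvature continuous. They obtained elliptic orbits and, for an open set of such roundings, stable orbits for all lengths. We know of no proof of non-ergodicity for a stadium with a steep soft wall, and of no estimate of its island.

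In this article we obtain three results for the time-averaged potential of \cite{K04}. First, every stadium with tangent junctions, straight or tilted, has an island for \emph{all} small wall widths $\ep$, with no adjustment of the shape and no genericity assumption. Second, the measure of this island is $\ep^{1+o(1)}$. It stretches along the whole family of period-two trajectories, of which the singular ones are the two ends. Third, for a stadium with small corners, the trajectory joining them changes from hyperbolic to elliptic at an explicit critical softness. Section 2 describes the model and proves the first two results. Section 3 proves the third and compares it with the experiment.

\section{Islands of stability in stadia with tangent junctions}

A beam of waist $w_0$, scanned at constant speed along a closed curve $\Gamma$, gives after time averaging and normalization
\begin{equation}
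H=\tfrac12|{\bf p}|^2+V(q),\qquad
V(q)=\frac1{\sqrt\pi\,\ep}\oint_\Gamma e^{-|q-q'|^2/\ep^2}\,dl(q'),
\label{V}
\end{equation}
where $\ep=w_0/\sqrt2$. A straight wall has height one. We fix an energy $0<E<1$, put $v=\sqrt{2E}$, and consider the motion inside $\Gamma$. ``Measure'' means normalized Liouville measure on this part of the energy surface.

We take the radius of the large arc as the unit of length and consider three tables, all symmetric about the $x$ axis.
\begin{itemize}
\item The \emph{straight} stadium consists of the segments $y=\pm1$, $|x|\le A$, and two semicircles. Its vertical chords with $|x|\le A$ are period-two trajectories.
\item The \emph{tilted} stadium bounds the convex hull of the unit disc and a smaller disc, not contained in it, centered on the positive $x$ axis. The straight walls leave the unit circle at an angle $A\in(0,\pi/2)$ from the $y$ axis. The diameters within an angle $A$ of that axis are period-two trajectories.
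\item The \emph{cornered} stadium consists of the half $x\le0$ of the unit circle, two segments of fixed length leaving $(0,\pm1)$ at an angle $\gamma$ towards the $x$ axis, and a smaller semicircle. Here we put $A=0$ and $\gamma=\mu\ep$, with $\mu>0$ fixed. This table is the subject of section 3.
\end{itemize}

We use the section $y=0$, $p_y>0$, and write $p_x=v\sin\theta$. Define
\[
\begin{array}{lll}
(X,P)=(x,\sin\theta)/\ep, & \quad\sigma=+1 &\quad\mbox{(straight)},\\
(X,P)=(\theta,x\cos\theta)/\ep, & \quad\sigma=-1 &\quad\mbox{(tilted, cornered)}.
\end{array}
\]
The invariant area is $v\ep^2dX\,dP$, and the period-two family is the segment $P=0$, $|X|\le A/\ep$. Let $T$ follow a trajectory to its next crossing of $y=0$ and then reflect it in that axis. The Poincar\'e map is $F=T^2$. Return times near the family are bounded above and below. The trajectories through an invariant set of area $a$ in $(X,P)$ therefore have measure comparable to $\ep^2a$.

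For a small $\delta$, independent of $\ep$, let $\Sigma$ be the compact set of points whose entire $T$-orbit stays in
\[
{\cal N}=\{|\ep X|\le A+\delta,\ |\ep P|\le\delta\}.
\]
We define the \emph{island} $\Omega$ as the connected component of $\Sigma$ containing the origin. Throughout, $L=\ln(1/\ep)$.

\begin{theorem}
Consider a straight or tilted stadium. For every sufficiently small $\delta$ there are $c,C,\ep_0>0$ such that the following holds for all $\ep<\ep_0$.

(i) $F$ has an invariant disc $\Delta$ containing the rectangle
\[
|X|\le A/\ep-C\sqrt{\ln L},\qquad |P|\le \frac{c}{L\sqrt{\ln L}} .
\]
The KAM tori passing through $\Delta$ have measure at least $c\,\ep/(L\sqrt{\ln L})$. In particular, the flow is not ergodic.

(ii) $\Delta\subset\Omega\subset\{|P|\le C\}$. Hence the trajectories of the island have measure at most $C\ep$.
\end{theorem}

We first compute one reflection. We call a quantity \emph{negligible} if it is $O(\ep^j)$ for every $j$, and write $O_*(\ep^j)$ for $O(\ep^jL^{C})$ with some constant $C$. Let $f(Y)=e^{-Y^2}/\sqrt\pi$ and $Y_+=\max(Y,0)$. The Gaussian smoothing of $Y_+^2/2$ is the entire function
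\[
U(Y)=\frac12\int_0^\infty t^2f(t-Y)\,dt .
\]
Put
\[
W(Y)=\begin{cases}
U(Y-A/\ep)+U(-Y-A/\ep)&\text{(straight)},\\
U(Y-A/\ep)&\text{(tilted)},\\
U(Y)-\mu U'(Y)&\text{(cornered)},
\end{cases}
\]
and define a drift and a kick by
\[
D(X,P)=(X+P,P),\qquad G(Y,P)=(Y,P-2W'(Y)).
\]
The next lemma says that, to leading order, the soft wall acts as a hard wall with a smoothed shape. Auxiliary billiards were used in a similar way for smooth parts of a boundary in \cite{RRT}. Here the estimate has to hold across the junction.

\begin{lemma}
Fix $m\ge1$. Then $T=\sigma\,D\circ G\circ{\cal R}\circ D$, where ${\cal R}(Y,P)$ is area preserving, real for real arguments, and holomorphic on
\[
|\Rre Y|\le A/\ep+L^m,\quad |\Rre P|\le L^m,\quad |\Iim Y|,|\Iim P|\le1 .
\]
On this domain ${\cal R}-{\rm id}=O_*(\ep)$. Its second component is negligible where $|\Rre Y|\le A/\ep-3L$.
\end{lemma}

\noindent\emph{Proof.}
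Let $\Gamma_0$ be the line $y=1$ for the straight stadium, and the unit circle otherwise. Let $\kappa=0$ or $1$ be its curvature. Use coordinates $q=(s,1+n)$ or $q=(1+n)(\sin s,\cos s)$ respectively, and put $s=\ep Y$, $n=\ep N$. The momentum $k$ conjugate to $s$ equals $\sigma v\ep P$ on the section, up to a negligible term. For $|Y|\le A/\ep+3L^m$ the upper wall is a graph $n=g(s)$ with
\[
g(\ep Y)=-\sigma\ep^2W_0(Y)+O_*(\ep^4),\qquad g'=O_*(\ep).
\]
Here $W_0$ is obtained from $W$ by replacing $U(Y)$ with $Y_+^2/2$, so that $W=W_0*f$.

The squared distance between $(s,n)$ and $(s',n')$ is
\[
(n-n')^2+(1+\kappa n)(1+\kappa n')\chi(s-s'),
\]
with $\chi(u)=u^2$ or $4\sin^2(u/2)$. Take $|N|\le2L$, $|\Rre Y|\le A/\ep+2L^m$ and $|\Iim N|,|\Iim Y|\le2$. The part of (\ref{V}) with $|Y'-\Rre Y|>L$ is negligible. On the rest, the exponent for $\Gamma_0$ is $-N^2-(Y-Y')^2+O_*(\ep)$. Replacing $\Gamma_0$ by $\Gamma$ adds $-2\sigma\ep NW_0(Y')+O_*(\ep^2)$ to the exponent and multiplies the line element by $1+O_*(\ep^2)$. Thus the potential $V^0(N)$ of $\Gamma_0$ satisfies
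\begin{equation}
V^0=e^{-N^2}+O_*(\ep),\qquad
V-V^0=-2\sigma\ep Ne^{-N^2}W(Y)+O_*(\ep^2).
\label{Vexp}
\end{equation}
Moreover, $V-V^0$ is negligible above points of $\Gamma\cap\Gamma_0$ at distance at least $2\ep L$ from the junctions. Cauchy's inequality gives the same estimates for derivatives in $N$ and $Y$.

Between the section and the surface $N=-L$, the complex trajectories we need have $|\Iim q|=O(\ep)$, and $\Rre q$ is at distance at least $\ep L/2$ from $\Gamma$. There $V$ and its derivatives are negligible, so the motion is straight up to negligible errors. The trajectory from $(X,P)$ reaches $N=-L$ at $Y_{\rm in}=X+P+O_*(\ep)$, with normal velocity $v+O_*(\ep^2)$.

In the layer, with dots denoting derivatives in $\tau=t/\ep$,
\begin{equation}
\ddot N=-\partial_NV+\frac{\ep\kappa k^2}{(1+\kappa\ep N)^3},\qquad
\dot Y=\frac{k}{(1+\kappa\ep N)^2},\qquad \dot k=-\partial_YV .
\label{layer}
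\end{equation}
Let $N_0$ be the solution of $\ddot N_0=2N_0e^{-N_0^2}$ that enters at $-L$ with energy $E$. It turns at a time $\tau_0$ and leaves the layer after a time $O(L)$. The coefficient of its variational equation has Gaussian decay in $\tau-\tau_0$. The fundamental solutions normalized at $\tau_0$ therefore grow at most linearly, and the propagator is $O(L^2)$.

As long as $|N-N_0|\le\ep^{2/3}$ and $|Y-Y_{\rm in}|\le1/4$, equations (\ref{Vexp}), (\ref{layer}) and variation of constants show that
\[
k,\quad Y-Y_{\rm in},\quad N-N_0,\quad \dot N-\dot N_0
\]
are all $O_*(\ep)$. By continuity these bounds hold throughout the passage. Consequently
\[
\Delta k=\sigma\ep W'(Y_{\rm in})\int\ddot N_0\,d\tau+O_*(\ep^2)
=-2\sigma v\ep W'(Y_{\rm in})+O_*(\ep^2).
\]
If $|\Rre(X+P)|\le A/\ep-3L$, both $\Delta k$ and $W'$ are negligible.

Following the outgoing line back to the section gives $T(X,P)=\sigma(X',P')$, where
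\[
P'=P-2W'(X+P)+O_*(\ep),\qquad X'=X+P+P'+O_*(\ep).
\]
The factor $\sigma$ appears because, in the circle, reflection in the $x$ axis reverses both the tilt of a chord and its angular momentum. All crossings are transversal, so $T$ is holomorphic. Since $W''$ is bounded on horizontal strips, ${\cal R}=G^{-1}D^{-1}\sigma TD^{-1}$ has the stated properties. $\square$

For the upper bound we need a rougher estimate on all of ${\cal N}$.

\begin{lemma}
For a straight or tilted stadium there is $C_0$ such that, on ${\cal N}$, $T$ differs from the corresponding hard wall map by $O(L^{C_0})$. If the hard impact point lies on $\Gamma_0$, at distance at least $\ep L^2$ from the junctions, then $\sigma T$ changes $P$ by a negligible amount.
\end{lemma}

\noindent\emph{Proof.}
Suppose the impact point is at least $\ep L^2$ from the junctions. Use the coordinates of Lemma 1 for the complete line or circle containing the piece which is hit. In (\ref{layer}) the normal energy is between $E/2$ and $E$, so the passage again lasts $\tau=O(L)$. Along it, $V$ differs negligibly from the potential of that line or circle. The corresponding tangential momentum is thus conserved up to a negligible error. The exit point is within $O(\ep L)$ of the hard impact point, so the outgoing line is within $O(\ep L)$ of the hard one, in position and direction.

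Otherwise the passage takes place within $2\ep L^2$ of a junction. By (\ref{Vexp}) with $m=3$, $k$ changes by $O_*(\ep)$, while the hard reflection changes it by $O(\ep L^2)$. The outgoing lines then differ by $O_*(\ep)$. Dividing by $\ep$ proves the lemma. $\square$

The trapping mechanism is adiabatic reflection of a slowly drifting trajectory, which is familiar from other systems with impacts \cite{Z00}. The difficulty here is that the potential well has length $1/\ep$ in units of the width of its edges. We therefore need Neishtadt's averaging theorem \cite{N84} with constants independent of the size of the domain, and we include its standard proof in that form.

\begin{lemma}
Let ${\cal D}$ be a real rectangle and ${\cal D}_\varrho$ its complex $\varrho$-neighborhood. Let ${\cal H}(z,t)$ be real holomorphic on ${\cal D}_1$, piecewise continuous in $t\in[0,1]$, and bounded by $M$. Let $\overline{\cal H}$ be its time average. There are $c,C,h_0>0$, depending only on $M$, with the following property. For $h<h_0$ there is a real holomorphic $K$ with $|K-\overline{\cal H}|\le Ch$ on ${\cal D}_{1/4}$, such that the time-one maps of $h{\cal H}$ and $hK$ differ by at most $Ce^{-c/h}$ on ${\cal D}_{1/8}$.
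\end{lemma}

\noindent\emph{Proof.}
Suppose the Hamiltonian is $h(K_j(z)+B_j(z,t))$, where $B_j$ has mean zero, and $|B_j|\le a_j$, $|\nabla K_j|\le M'$ on ${\cal D}_\varrho$. Let $\psi_t^u$ be the time-$u$ flow of $h\int_0^tB_j\,dt'$ with $t$ frozen. Since $\psi^1_0=\psi^1_1={\rm id}$, the change of variables $\psi^1_t$ leaves the time-one map unchanged. The new Hamiltonian, divided by $h$, is
\[
K_j\circ\psi^1_t+B_j\circ\psi^1_t-\int_0^1B_j\circ\psi_t^u\,du
=K_j+O\Big(\frac{ha_j}{d}\Big(M'+\frac{a_j}{d}\Big)\Big).
\]
By Cauchy's inequality this holds on ${\cal D}_{\varrho-2d}$, provided the displacement $O(ha_j/d)$ is less than $d$. Add the mean of the error to $K_j$, and call the rest $B_{j+1}$. On ${\cal D}_{\varrho-3d}$ the gradient of $K_j$ changes by at most the error divided by $d$.

Start with $K_0=\overline{\cal H}$ on ${\cal D}_{7/8}$. One step with $d=1/16$ gives $a_1=C'h$. Then use $d=C''h$ with $C''$ large. Each step halves $a_j$, and the changes of $\nabla K_j$ have a bounded sum. There is room for a number of steps proportional to $1/h$. Dropping the last $B_j$ and using Gronwall's inequality completes the proof. $\square$

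\medskip\noindent\emph{Proof of Theorem 1(i).}
We begin by writing $F$ as a Hamiltonian flow. Let $(\hat Y,\hat P)={\cal R}(Y,P)$, with $m=1$. By area preservation,
\[
(P-\hat P)\,dY+(\hat Y-Y)\,d\hat P=dS(Y,\hat P)
\]
on $|\Rre Y|\le A/\ep+1$, $|\Iim Y|,|\hat P|\le1/2$. Normalize $S(0,0)=0$. The coefficient $P-\hat P$ is negligible except on intervals of length $O(L)$, so integration gives $S=O_*(\ep)$ uniformly. The generating functions $Y\hat P+tS$, $0\le t\le1$, define a Hamiltonian isotopy from the identity to ${\cal R}$. Its Hamiltonian takes the values of $S$, and so is $O_*(\ep)$.

The maps $D$ and $G$ are the time-one maps of $P^2/2$ and $2W$. By Lemma 1,
\[
F=(D\,\sigma G{\cal R}\sigma\,D)\circ(D\,G{\cal R}\,D).
\]
Running the eight flows in succession, we obtain $F$ as the time-one map of a Hamiltonian with time average
\begin{equation}
2P^2+\lambda\,[\,U(X-A/\ep)+U(-X-A/\ep)\,]+O_*(\ep).
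\label{avg}
\end{equation}
Here $\lambda=4$ for the straight stadium and $\lambda=2$ for the tilted one.

Next we rescale, placing the turning points in the Gaussian tail of $U$. For large $b$ put
\[
\eta=\tfrac12\sqrt{\lambda U(-b)},\quad h=8b\eta,\quad \ell=2b(A/\ep-b),\quad \xi=2bX,\quad \zeta=P/\eta .
\]
We have $U(-b)\sim e^{-b^2}/(8\sqrt\pi b^3)$. We may therefore choose $b$ so that $h=c_1/L$, where $c_1$ will be fixed below. Then
\begin{equation}
b\sim\sqrt{2\ln L},\qquad \eta\asymp\frac1{L\sqrt{\ln L}},\qquad \ell\asymp b/\ep .
\label{scales}
\end{equation}
The substitution $t=\tau/2b$ in the definition of $U$ gives
\[
u(z):=\frac{U(-b+z/2b)}{U(-b)}
=e^z\,\frac{\int_0^\infty\tau^2e^{-\tau}e^{-(\tau-z)^2/4b^2}d\tau}{\int_0^\infty\tau^2e^{-\tau}e^{-\tau^2/4b^2}d\tau}.
\]
On $|\Iim z|\le1$ this is bounded by $Ce^{\Rre z}$ and converges to $e^z$ locally uniformly. The convergence is therefore uniform on $\Rre z\le4$, $|\Iim z|\le1$.

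The rescaling multiplies Hamiltonians by $2b/\eta$, and turns (\ref{avg}) into
\[
h\,[\,\zeta^2/2+u(\xi-\ell)+u(-\xi-\ell)+o(1)\,].
\]
Take ${\cal D}=\{|\xi|\le\ell+3,\ |\zeta|\le4\}$. On ${\cal D}_1$ each of the eight Hamiltonians is $O(h)$, with a constant independent of $c_1$ once $\ep$ is small. Lemma 3 shows that $F$ is within $C\ep^{c/c_1}$ of the time-$h$ map of a Hamiltonian
\[
K=K_*+o(1),\qquad K_*=\zeta^2/2+e^{\xi-\ell}+e^{-\xi-\ell}.
\]
The constant $c$ does not depend on $c_1$. By Cauchy's inequality the estimates also hold for derivatives, uniformly on ${\cal D}$.

We now introduce action-angle variables. On $1/4\le K_*\le4$, the gradient of $K_*$ is bounded away from zero and all derivatives are bounded, uniformly in $\ep$. The levels $K=e$, $1/2\le e\le3$, are therefore simple closed curves. Let $\Theta(e)$ be their period, $I(e)$ the enclosed area divided by $\ell$, and $\phi$ the time from a fixed transversal divided by $\Theta$.

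Cut this annulus into $O(\ell)$ flow boxes of bounded size. In each box, time and energy form a chart which, with its inverse, has uniformly bounded derivatives. The crossing time is a function of $e$ with uniformly bounded derivatives. Adding the crossing times shows, for each $r$, that $\Theta/\ell$ is bounded in $C^r$. It also shows that the chart $(\phi,I)$ and its inverse have $C^r$ norms bounded by a power of $\ell$.

Outside $O(\sqrt\ell)$ boxes at the two ends, $\partial_\zeta K=\pm\sqrt{2e}+o(1)$. Hence
\[
\Theta/\ell\to4/\sqrt{2e},\qquad I\to4\sqrt{2e}
\]
uniformly. Since $I'=\Theta/\ell$, interpolation gives convergence in every $C^r$. In particular $\ell/\Theta=I/16+o(1)$.

The time-$h$ map of $K$ is $Z(\phi,I)=(\phi+h/\Theta,I)$. We can write $F=Z\circ({\rm id}+{\cal E})$, where $\|{\cal E}\|_{C^{r+1}}\le\ell^{C_r}\ep^{c/c_1}$. Given $r$, fix $c_1$ so that this is at most $\ep^3$. Let $J=\lfloor\ell/h\rfloor\le\ep^{-2}$. The maps $Z^j$ with $|j|\le J$ have uniformly bounded derivatives. Thus $Z^{-J}F^J$ is a composition of the $J$ maps $Z^{-j}({\rm id}+{\cal E})Z^j$, each within $O(\ep^3)$ of the identity in $C^{r+1}$. It follows that
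\begin{equation}
F^J(\phi,I)=(\phi+I/16,\ I)+o(1)\quad\mbox{in }C^r,\qquad 6\le I\le8 .
\label{twist}
\end{equation}
These maps are exact, because $F$ is injective and area preserving on the whole rectangle ${\cal D}$.

We use the KAM theorem in the following form \cite{M62,P82,L93}. There is an $r$ such that every smooth exact area-preserving map, sufficiently $C^r$-close to the twist map in (\ref{twist}), has invariant circles filling at least half of the annulus. They are graphs over $\phi$, and the map is conjugate on each of them to an irrational rotation.

Such a circle of $F^J$ meets its image under $F$, since both surround the origin and enclose the same area. A common point has an $F^J$-orbit which is dense in both curves. So the circle is invariant under $F$, and sweeps out a torus of the flow.

Let $\Delta$ be the disc bounded by one of these circles, chosen to enclose at least half of them by area. It contains $\{K_*\le1/2\}$, and hence the rectangle $|\xi|\le\ell-2$, $|\zeta|\le1/2$. The circles in $\Delta$ have area at least a constant times $\ell\eta/2b\asymp\eta/\ep$ in $(X,P)$. Their tori have measure at least a constant times $\ep\eta$. Together with (\ref{scales}), this proves (i). $\square$

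The upper bound rests on the fact that a faster trajectory can double its momentum at a junction. The idea is related to Hubacher's proof that a jump in curvature destroys caustics near a hard wall \cite{H87}.

\medskip\noindent\emph{Proof of Theorem 1(ii).}
By Lemma 1, $\Delta$ and $T\Delta$ lie in ${\cal N}$, so $\Delta\subset\Omega$. Also $T(0)=O_*(\ep)$ lies in $\Delta$. As $T$ permutes the components of $\Sigma$, we get $T\Omega=\Omega$. Let $p=\max_\Omega|P|\le\delta/\ep$. We assume that $p$ exceeds a large constant and derive a contradiction.

For $z\in\Omega$ put
\[
(X_j,P_j)=\sigma^jT^jz,\qquad Y_j=X_j+P_j,\qquad d_j=A/\ep-|Y_j| .
\]
In the straight stadium every reflection sees the junctions at both ends, $Y=\pm A/\ep$. In the tilted one, even reflections see the right end and odd ones the left end. Let $t_j=(-d_j)_+$ if reflection $j$ sees the end on the side of $Y_j$, and $t_j=0$ otherwise. With $\beta=10^{-3}$, we claim that
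\begin{align}
|Y_j-Y_{j-1}-2P_j|&\le\beta p,\label{a}\\
|P_{j+1}-P_j+2t_j\,{\rm sgn}\,Y_j|&\le\beta p,\label{b}\\
|P_{j+1}-P_j|&\le Cd_j^{-2}\quad\mbox{if }d_j\ge p/5.\label{c}
\end{align}

For a hard wall, the normal at a distance $\ep t$ beyond a junction is turned by $\ep t$, to first order, relative to that of $\Gamma_0$. Hence the left sides of (\ref{a}) and (\ref{b}) are $O(\delta(p+t_{j-1}+t_j))$, and in (\ref{b}) only $t_j$ occurs. By Lemma 2, softness adds $O(L^{C_0})$. As $|P_{j+1}-P_j|\le2p$, it follows first that $t_j=O(p+L^{C_0})$. Since each end is seen at least every second time, $|Y_j|\le A/\ep+O(p+L^{C_0})$.

If $p\ge L^{C_0+2}$, this proves (\ref{a}) and (\ref{b}) for small $\delta$, and the second part of Lemma 2 gives (\ref{c}). Otherwise Lemma 1 applies to all these reflections with $m=C_0+3$. The three inequalities then follow, for large $p$, from $0\le U'(Y)-Y_+\le Ce^{-Y^2}$.

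The inequalities are invariant under $(Y_j,P_j)\to(-Y_j,-P_j)$ and under the time reversal $(Y_j,P_j)\to(-Y_{-1-j},P_{-j})$. Call a reflection \emph{free} if $d_j\ge p/5$. Along a run of free reflections starting with $P\ge0.8p$, $Y_j$ advances by at least $p$ per step. By (\ref{c}), the total change of $P$ in the run is at most $Cp^{-2}\le\beta p$.

We first find a fast point near the middle of the family. Take an orbit on which the maximum $p$ is attained. By the two symmetries we may assume $P_0=p$ and $Y_0\le2p$. The next few reflections are far from the right end, so (\ref{b}) gives $P_{j+1}\ge P_j+2t_j-\beta p$. Since $P_j\le p$, we have $t_0,t_1\le\beta p$ and $P_2\ge(1-2\beta)p$. One of the reflections $0,1$ sees the left end, so $d_2\ge p$. The orbit then runs freely to the middle, unless it is already there. Thus $\Omega$ contains a point $z_*$ with $|Y|\le6p$ and $|P|\ge0.99p$. By symmetry we treat $P>0$.

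Let ${\cal C}$ be the component containing $z_*$ of the intersection of $\Omega$ with
\[
{\cal B}=\{|Y|\le A/2\ep,\ P\ge0.9p\}.
\]
The set $\Omega$ is compact and connected and contains the origin, which is outside ${\cal B}$. Hence ${\cal C}$ meets the boundary of ${\cal B}$.

For $z\in{\cal C}$, interpolate $j\mapsto Y_j$ linearly. Let $\nu_+(z)$ be the forward time needed to reach $A/\ep-0.4p$, and $\nu_-(z)$ the backward time needed to reach $-A/\ep+0.4p$. The reflections up to these levels are free, so the interpolant crosses them strictly monotonically and $\nu_\pm$ are continuous. For small $\delta$, (\ref{a}) gives
\[
\nu_\pm=\frac{A/\ep\mp Y}{2P}\,(1+e_\pm),\qquad |e_\pm|\le4\beta,\qquad \nu_\pm\ge\frac{A}{5\delta}.
\]
Suppose that both functions vary by less than $2$ on ${\cal C}$. Then both $(A/\ep\mp Y)/P$ are constant to within one percent. Their sum shows that $P>0.97p$ on ${\cal C}$, and their ratio shows that $|Y|<A/4\ep$. This is impossible, since ${\cal C}$ meets the boundary of ${\cal B}$.

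So one of the two functions takes two consecutive integer values; by time reversal we treat $\nu_+$. Choose $z\in{\cal C}$ such that $\nu_+(z)=i$ is an integer and reflection $i+1$ sees the right end. Then $Y_i=A/\ep-0.4p$ and $P_{i+1}\ge0.89p$. By (\ref{a}), $t_{i+1}\ge2P_{i+1}-0.4p-\beta p$. By (\ref{b}),
\[
P_{i+2}\le-3P_{i+1}+0.8p+3\beta p<-1.8p .
\]
This contradicts the definition of $p$. Hence $p\le C$, and $\Omega$ has area $O(1/\ep)$ in $(X,P)$. $\square$

\medskip
Part (i) also applies to decay experiments. A hole in $\Gamma$, at a fixed distance from the end points of the period-two trajectories, changes $V$ negligibly along the trajectories in $\Delta$. Lemma 1 then holds for the upper and lower reflections separately, which is all that the proof of (i) uses. A fraction at least $c\,\ep/(L\sqrt{\ln L})$ of the microcanonical ensemble therefore never escapes.

\section{Islands of stability in stadia with corners}

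The table of \cite{K01,K04} is described as two semicircles joined by non-parallel segments. Read literally, this is the cornered stadium. Only one diameter of the family is left, namely the singular one joining the corners. Its stability is decided by the ratio $\mu=\gamma/\ep$.

Let $\Phi(Y)=U''(Y)=\int_{-\infty}^Yf$, so that $U'=Y\Phi+f/2$. We show below that the equation
\begin{equation}
\Phi(Y)^2=f(Y)\,U'(-Y)
\label{crit}
\end{equation}
has a unique root $Y_c$. Put $\mu_c=U'(-Y_c)/\Phi(Y_c)$. Tabulated values of the error function give $Y_c\approx-0.113$ and $\mu_c\approx0.78$.

\begin{theorem}
Fix $\mu>0$ and let $\gamma=\mu\ep$. For all small $\ep$, the cornered stadium has a period-two trajectory within $O(\ep)$ of the diameter joining the corners. It is hyperbolic if $\mu>\mu_c$ and elliptic if $\mu<\mu_c$. For $\mu$ outside a discrete subset of $(0,\mu_c)$, the elliptic trajectory is stable on the energy surface and is surrounded by KAM tori of measure at least $c(\mu)\ep^2$.
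\end{theorem}

\noindent\emph{Proof.}
By Lemma 1, $T$ converges with all derivatives, on bounded sets, to $T_*=-DGD$, where $W=U-\mu U'$. A fixed point of $T_*$ has $X=0$ and $P=Y$, with $W'(Y)=Y$. Since $U'(Y)-Y=U'(-Y)$, this equation reads
\[
\mu=\frac{U'(-Y)}{\Phi(Y)} .
\]
The right side has negative derivative and maps the real line onto $(0,\infty)$. There is thus a unique solution $Y_\mu$, analytic and decreasing in $\mu$.

The trace of the linearization is $4W''-2$, where, at $Y=Y_\mu$,
\[
W''=\Phi-\mu f=\Phi\,(1-\rho),\qquad \rho(Y)=\frac{U'(-Y)}{\Phi(Y)}\cdot\frac{f(Y)}{\Phi(Y)} .
\]
As $W''<1$, the trace is less than $2$, so the fixed point persists for $T$. Both factors of $\rho$ decrease strictly from $\infty$ to $0$, the second by log-concavity of $\Phi$. Hence $\rho=1$, which is (\ref{crit}), has a unique root. For $\mu>\mu_c$ we have $W''<0$ and the trace is less than $-2$. As $\mu$ decreases from $\mu_c$ to $0$, $W''$ increases strictly from $0$ to $1$. This proves the statements on linear stability.

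For $\mu<\mu_c$, write the trace as $2\cos\omega$ with $0<\omega<\pi$. Along an orbit of $T_*$, the numbers $y_j=X_j+P_j$ satisfy
\[
y_{j+1}+y_{j-1}=-2y_j+4W'(y_j).
\]
With $u_j=y_j-Y_\mu$ this becomes
\[
u_{j+1}+u_{j-1}=2u_j\cos\omega+a_2u_j^2+a_3u_j^3+\dots,
\]
where $a_2=2W'''$ and $a_3=\frac23W''''$. We exclude the two values of $\mu$ with $\omega=\pi/2$ or $2\pi/3$. Substituting the formal series $u_j=a\cos j\omega'+a^2(\alpha_0+\alpha_2\cos2j\omega')+\dots$ gives
\[
\alpha_0=\frac{a_2}{4(1-\cos\omega)},\qquad \alpha_2=\frac{a_2}{4(\cos2\omega-\cos\omega)},
\]
and $2\cos\omega'-2\cos\omega=Ba^2+\dots$, where
\[
B=\frac34a_3+\frac{a_2^2}{4(1-\cos\omega)}\Big(2-\frac1{2\cos\omega+1}\Big).
\]
The first Birkhoff coefficient is nonzero exactly when $B\ne0$.

The function $(2\cos\omega+1)B$ is analytic in $\mu\in(0,\mu_c)$. We check that it is nonzero at $\omega=2\pi/3$, that is, at $W''=1/4$. When $Y_\mu=0$ we have $\mu=1/\sqrt\pi$ and $W''=1/2-1/\pi<1/4$. The value $1/4$ is therefore reached at some $Y_\mu>0$. There $a_2=2f(Y_\mu)(1+2\mu Y_\mu)>0$, as required. Hence the zeros of $B$ form a discrete set.

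For the remaining $\mu$, the fixed point of $T$ has no resonance up to order four and has a nonzero Birkhoff coefficient, for all small $\ep$. By Moser's theorem \cite{M62} it is stable. Choose a small fixed annulus around the fixed point of $T_*$ on which, in Birkhoff coordinates, the KAM theorem applies. Its hypotheses are open, so they hold for $T$ as well. The invariant circles then have area bounded below independently of $\ep$, and their tori have measure at least $c(\mu)\ep^2$. $\square$

\medskip
Restoring the radius $R$ of the large semicircle, the threshold in terms of the beam waist is
\begin{equation}
w_c=\frac{\sqrt2}{\mu_c}\,\gamma R\approx1.8\,\gamma R .
\end{equation}
To leading order it does not depend on the energy. The dimensions given in \cite{K04} are radii of $64$ and $31\,\mu$m and segments of length $192\,\mu$m. Thus $\sin\gamma=33/192$ and $w_c\approx20\,\mu$m. This lies between the two waists, $14.5$ and $24\,\mu$m, for which the decay was measured there, and the slower decay was found at the larger one. The comparison is only indicative, since $w_0/R$ is not very small in the experiment.

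\section{Summary}

We have proved that the straight and tilted Bunimovich stadia lose their ergodicity for every sufficiently small width $\ep$ of a Gaussian wall. The island extends along the family of period-two trajectories and has measure $\ep^{1+o(1)}$. For a stadium with small corners, the trajectory joining them is elliptic only when the beam waist exceeds about $1.8\,\gamma R$.

These results bear on the question, raised in \cite{K04}, of how singular trajectories are related to stability. With tangent junctions, the singular trajectories mark the ends of a long potential well, and the island lies between them. With corners, the continuation of the singular trajectory is hyperbolic when the wall is steep compared with the corner angle.

Several questions remain. Our two bounds on the island differ by the factor $L\sqrt{\ln L}$. We expect the lower one to give the true order, but have not proved this. The upper bound concerns the island attached to the period-two family, and does not exclude other islands. Theorem 2 does not cover the limit $\ep\to0$ at a fixed corner angle. Finally, a quantitative description of the measured decay curves would require an estimate of the sticky layer around the island.

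\end{document}
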